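# Spontaneous Symmetry Breaking in Patterns of Chaos Synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite lattices of identical chaotic maps with time-delayed couplings are considered. Kestler, Kopelowitz, Kanter and Kinzel postulated that stable synchronization patterns of such lattices have the symmetry of the lattice. This postulate is disproved, first for a ring of four tent maps with arbitrarily long delay. It is then shown that symmetry does not restrict stable patterns at all. For any strongly connected network with generic coupling strengths, any delay $\tau\ge2$ and any balanced coloring, a continuous chaotic map is constructed for which almost every initial state relaxes to a pattern of the prescribed type. In particular, rings, periodic square lattices and hypercubes can break their symmetry with probability one.

## I. Introduction

Identical chaotic units can lock to a common trajectory even when their signals arrive with a long delay. A network may also split into clusters, each following its own trajectory. The partitions that solve the equations of motion for every choice of the unit are the balanced colorings of Golubitsky and Stewart [1]. Which of them can be attractors is a separate question.

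Kestler et al. [2] studied this question for delay-coupled maps. They found stable sublattice patterns, but every pattern they found that breaks the symmetry of the lattice was unstable. They postulated that finite lattices of chaotic units cannot break their symmetry spontaneously.

There is numerical and experimental evidence against this postulate in other models. Asymmetric clusters were seen in globally coupled maps [3], in four delay-coupled optoelectronic oscillators [4] and in four delay-coupled lasers [5]. General stability methods [6,7] reduce the question to Lyapunov exponents along a chaotic trajectory, which usually have to be computed numerically. For four tent maps without delay, Lipowski and Droz [8] noticed that folding exchanges two transversal modes, and they derived a threshold for pair synchronization heuristically. Rigorous results on symmetry breaking in small networks concern invariant densities of unsynchronized expanding maps without delay [9,10].

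In this paper we prove two results for the network equations of Ref. [2]. Theorem 1 gives a stable symmetry-broken pattern of tent maps, with bounds that are uniform in the delay. It builds on the mode exchange of Ref. [8]. Theorem 2, the main result, is global and applies to all strongly connected networks: any balanced coloring can be selected by almost every initial state. To our knowledge, neither statement was known before.

The construction for Theorem 2 borrows three ideas. Coupled maps can imitate probabilistic automata [11], random choices can break ties between anonymous processors [12], and clocks can be aligned by a minimum rule [13]. Everything we need is proved below.

## II. Ring of four units

A network of $N\ge2$ units with variables $x_t\in[-1,1]^N$ evolves according to

$$x_t=(1-\varepsilon)f(x_{t-1})+\varepsilon\,Gf(x_{t-\tau}),\qquad G=\kappa I+(1-\kappa)W. \tag{1}$$

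Here $0<\varepsilon,\kappa<1$, the map $f$ acts on each component, and $W$ is nonnegative with unit row sums. An initial state is a history $(x_{-\tau},\dots,x_{-1})$. Statements on Lyapunov exponents refer to trajectories that avoid the break points of $f$.

A *symmetry* is a permutation of the units that commutes with $G$. A pattern is *symmetric* if every symmetry maps clusters to clusters. On the ring of four, AAAA and the sublattice pattern ABAB are symmetric, whereas AABB is not.

For the Bernoulli shift, the transversal modes of AABB belong to the eigenvalues $\kappa$ and $2\kappa-1$ of $G$. The same eigenvalues govern AAAA, so AABB is linearly stable only where complete synchronization is. This argument needs a constant slope. We therefore take the tent map

$$f(x)=1-\alpha|x|,\qquad 1<\alpha\le2,$$

and put $a=\alpha(1-\varepsilon)$, $b=\alpha\varepsilon$.

Let $G$ be symmetric, and let $\sigma\in\{\pm1\}^N$ satisfy $G\sigma=\gamma\sigma$ with $0<\gamma<1$. The signs of $\sigma$ define two clusters of equal size. Let $\mathcal T$ be the space of vectors with zero sum on each cluster. It is invariant under $\hat G=G/\gamma$ and under $S=\operatorname{diag}(\sigma)$. In the Euclidean operator norm on $\mathcal T$ we assume

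$$\|\hat G\|\le1,\qquad \theta:=\|\hat GS\hat G\|<1. \tag{2}$$

For the ring with $\sigma=(1,1,-1,-1)$ we have $\gamma=\kappa$, and $S$ exchanges the two transversal modes. Hence $\theta=|2\kappa-1|/\kappa$, and Eq. (2) holds for $\kappa>1/3$.

For $\kappa\ge1/2$, Eq. (2) also holds whenever $\gamma$ is the second largest eigenvalue of $G$ and each unit has exactly one neighbor in the other cluster. Indeed, $\theta=1$ would give an eigenvector $\xi\in\mathcal T$ such that $S\xi$ has the same eigenvalue $\gamma$. Then $\xi\pm S\xi$ would be eigenvectors supported on one cluster, and the eigenvalue equation on the other cluster forces them to vanish. This covers opposite faces of a hypercube and the two pentagons of the Petersen graph.

**Theorem 1.** *Put $\lambda=a+b\gamma=1+\delta$ and $q=b\gamma/\lambda$. Assume Eq. (2) and*

$$\alpha+\lambda\le\tfrac{12}{5},\qquad 0<\delta\le(1-\theta)q^2/200. \tag{3}$$

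*For every odd $\tau$ there is an open set of histories for which each cluster synchronizes exponentially, while the two clusters stay more than $4/5$ apart. The rate per delay time has a positive lower bound independent of $\tau$.*

*If $b^2\gamma>1$, every trajectory with this pattern has a positive Lyapunov exponent. If $b\gamma>1$, complete synchronization is linearly unstable along every trajectory, and so is ABAB on the ring.*

For the ring, $\lambda=1$ is the upper boundary of regions II and III in the phase diagram of Ref. [2]. For each $\alpha<7/5$, Eq. (3) describes a strip along the whole part of this boundary with $\kappa>1/3$. For example, at $\alpha=4/3$ the point $(\varepsilon,\kappa)=(0.9,\,0.723)$ satisfies Eq. (3) and $b^2\gamma>1$. The point $(0.9995,\,0.751)$ satisfies $b\gamma>1$ in addition.

## III. Synchronization by folding

We prove Theorem 1. The clusters take turns near the tip of the tent, they must cross it regularly, and crossings damp transversal perturbations.

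**A trapping region.** Put $a_\pm=(\alpha\pm\lambda)/2$, $x_*=1/(1+a_-)$ and $g=\delta x_*$. Equation (3) gives $a_+\le6/5$ and $0<a_-\le1/5$. At time $t$, call the cluster with $\sigma_i=(-1)^t$ *inner* and the other one *outer*. Write $x_i=gu_i$ for inner units and $x_i=x_*+gv_i$ for outer units.

Each unit receives the weight $(1+\gamma)/2$ of $G$ from its own cluster. Since $\tau$ is odd, the roles of the clusters are reversed at both $t-1$ and $t-\tau$. As long as the outer units are positive, Eq. (1) becomes

$$u_{i,t}=-1-a_+\langle v\rangle-a_-\langle|u|\rangle,\qquad v_{i,t}=-a_+\langle|u|\rangle-a_-\langle v\rangle,$$

where each bracket is a convex combination of values at times $t-1$ and $t-\tau$. Substitution shows that the box

$$|u_i|\le2,\qquad -\tfrac52\le v_i\le\tfrac12 \tag{4}$$

is invariant. In this box the outer units are positive, and they exceed the inner ones by at least $x_*(1-9\delta/2)>4/5$.

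**Crossings.** Let $d_t$ be the mean of $v_{i,t}$ minus the mean of $|u_{i,t}|$, and let $\nu_t$ be the mean of $\max(-u_{i,t},0)$. Then $-9/2\le d_t\le1/2$ and $0\le\nu_t\le2$. Averaging Eq. (1) over each cluster gives

$$d_t=1+a\,d_{t-1}+b\gamma\,d_{t-\tau}-2\nu_t.$$

Let $R_k$ be a sum of $k$ independent steps. Each step is *long* (length $\tau$) with probability $q$ and *short* (length 1) otherwise. Then

$$d_t\ge1-\tfrac92\delta+\mathbb E\,d_{t-R_1}-2\nu_t.$$

For $t\ge17\tau$ we iterate this 18 times. Since $\delta\le1/200$, we obtain $\sum_{k=0}^{17}\mathbb E\,\nu_{t-R_k}>6$, so one term exceeds $1/3$. Because $\nu\le2$,

$$\mathbb P\big(\nu_{t-R_k}\ge\tfrac19\big)\ge\tfrac19\quad\text{for some }k\le17. \tag{5}$$

**Contraction.** Let $\Pi$ be the orthogonal projection onto $\mathcal T$, and put $\xi_t=\Pi x_t$. Taking absolute values does not increase the variance within a cluster. Hence $-\Pi|x_s|=J_s\xi_s$ for some linear map $J_s$ on $\mathcal T$ with $\|J_s\|\le1$.

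Suppose $\|\xi_s\|<g/18$ and $\nu_s\ge1/9$. Then one inner unit is at most $-g/9$, so all inner units are negative. In this case we may take $J_s=\pm S$.

Equation (1) gives $\xi_t=aJ_{t-1}\xi_{t-1}+bGJ_{t-\tau}\xi_{t-\tau}$. For $t\ge18\tau$ it follows that

$$\xi_t=\lambda^{19}\,\mathbb E\big[\Gamma_1J_{t-R_1}\cdots\Gamma_{19}J_{t-R_{19}}\,\xi_{t-R_{19}}\big],$$

where $\Gamma_k=\hat G$ for a long step and $\Gamma_k=I$ for a short one. All factors have norm at most one.

Choose $k$ from Eq. (5) at time $t-\tau$. With probability at least $q^2/9$, steps $k+1$ and $k+2$ are long and $\nu_{t-R_{k+1}}\ge1/9$. The product then contains $\pm\hat GS\hat G$, provided that all earlier $\|\xi_s\|$ are below $g/18$. Since $\lambda^{19}[1-(1-\theta)q^2/9]\le e^{-(1-\theta)q^2/70}$ by Eq. (3), we get

$$\|\xi_t\|\le e^{-(1-\theta)q^2/70}\max_{t-19\tau\le s<t}\|\xi_s\|. \tag{6}$$

Before time $18\tau$ we use $\|\xi_t\|\le a\|\xi_{t-1}\|+b\gamma\|\xi_{t-\tau}\|$. The maximum then grows per delay time by at most $b\gamma/(1-a)\le200/199$, and in total by less than a factor of two. By induction, Eq. (6) holds for all $t\ge18\tau$ if the history lies in the box (4) and has $\|\xi_s\|<g/36$. This set of histories has a nonempty interior.

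**Exponents.** Within the pattern, one step of the dynamics of histories has a Jacobian determinant of modulus at least $b^2\gamma$. If this exceeds one, some exponent is positive.

On a completely synchronized trajectory, the mode $\sigma$ obeys $\zeta_t=\pm(a\zeta_{t-1}\pm b\gamma\zeta_{t-\tau})$, with signs given by the slopes. The determinant of this recursion has modulus at least $b\gamma$. On the ring, the mode $(1,0,-1,0)$ obeys the same recursion whenever $x_1=x_3$. This completes the proof. ∎

## IV. Selecting an arbitrary pattern

Theorem 1 is local and concerns two clusters. We now allow any strongly connected network, directed or not, and any number of clusters.

Let $Q$ be a $K\times K$ matrix. A *$Q$-coloring* assigns colors $k_i\in\{1,\dots,K\}$ to the units such that

$$\sum_{j:\,k_j=l}G_{ij}=Q_{k_il}\qquad\text{for all }i,l. \tag{7}$$

A coloring that uses all $K$ colors is balanced if it satisfies Eq. (7) for some $Q$, called its quotient matrix.

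We call the couplings *generic* if $\det G\ne0$ and $(1-\varepsilon)/\varepsilon$ is not a difference of two partial row sums of $G$. This excludes finitely many $\kappa$ and, for each remaining $\kappa$, finitely many $\varepsilon$.

**Theorem 2.** *Take a strongly connected network with generic couplings, a delay $\tau\ge2$, and a balanced coloring with quotient matrix $Q$. There is a continuous piecewise linear map $f:[-1,1]\to[-1,1]$ with the following properties.*

1. *The isolated unit is chaotic. Every interval is eventually mapped onto $[-1,1]$, and every trajectory has a positive Lyapunov exponent.*
2. *Every $Q$-coloring is the pattern of an asymptotically stable invariant set of Eq. (1). Units of equal color coincide on this set, and units of different colors stay apart. Every trajectory in it has a positive Lyapunov exponent.*
3. *Lebesgue-almost every history converges exponentially to one of these sets.*

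**Corollary.** *Suppose in addition that the symmetries act transitively on the units, and that some nontrivial symmetry fixes a unit. Then there is a chaotic map for which almost every history converges to a symmetry-broken pattern.*

To see this, color the units by their orbits under the symmetries that fix one unit. This coloring is balanced, and it has a cluster of size one as well as a larger cluster. All colorings with the same $Q$ have the same cluster sizes, because the relative sizes form the unique stationary distribution of $Q$. A symmetric pattern of a transitive lattice has clusters of equal size, so none of these colorings is symmetric.

The corollary covers all bidirectional rings with $N\ge3$, periodic square and triangular lattices, and hypercubes of dimension at least two. On the ring of four we may also take the quotient matrix of AABB. Then the two orientations AABB and ABBA each attract exactly half of the phase space, by symmetry, and the symmetric patterns attract a null set.

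The next three sections prove Theorem 2.

## V. Cooperative guessing

We first describe a finite set of rules. Each unit guesses a long list of colors, and the network erases all list positions at which the guesses violate Eq. (7).

The *inputs* of unit $i$ are the units $j$ with $G_{ij}>0$, including $i$ itself. Let $D$ be the directed diameter of the network, and put

$$L_0=(2D+2)\tau,\qquad L=(3D+4)\tau.$$

A *state* is a pair $(c,w)$. The clock $c$ lies in $\{0,\dots,L+\tau-1\}$. The word $w$ has $M$ positions, each holding a color or a blank.

At time $t$, unit $i$ reads its own state $(c,w)$ at $t-1$ and the states $(c_j,w_j)$ of its inputs at $t-\tau$. We call these its *parents*. A position *fits* if $w$ holds a color $k$ there and, for each $l$, the inputs holding $l$ there have total weight $Q_{kl}$. The unit computes

$$n=\min\big(c+1,\ \min_j c_j+\tau\big)$$

and updates its word as follows.

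- If $n=L_0$, it *guesses* an arbitrary word without blanks.
- If $L_0+\tau\le n<L$, it blanks all positions that do not fit.
- If $n\ge L$, it moves its first color, if any, to position 1 and blanks the rest.
- Otherwise it keeps the word.

The new clock is $n$, unless $n=L+\tau$. In that case the unit makes a *test*, which it passes if all $c_j=L$ and position 1 fits. The clock is set to $L$ if it passes, and is *reset* to 0 if it fails.

The network is *locked* if, during $\tau$ consecutive steps, all clocks run together through $L,\dots,L+\tau-1$ and the words are constant, blank beyond position 1, and form a $Q$-coloring there. A locked network repeats this cycle forever. A *failed guess* is a simultaneous guess by all units in which no position carries a $Q$-coloring.

**Lemma.** *Let the states at times $0\le t<\tau$ be arbitrary, and let the rules hold for $\tau\le t<4L$. Then during this time the network locks or makes a failed guess.*

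*Proof.* Suppose first that no reset occurs up to time $L+4\tau$. By induction, all clocks at time $t$ are at least $\min(t-\tau+1,L)$. From time $L+2\tau$ on, each clock therefore cycles through $L,\dots,L+\tau-1$, and each word is constant and blank beyond position 1. Every unit passes a test between $L+3\tau$ and $L+4\tau$. These tests show that each unit is in phase with its inputs and that Eq. (7) holds. By strong connectivity the network is locked.

Now suppose that a reset occurs at a time $t_0\le L+4\tau$. Consider the lag $e=c-t$ of a unit at time $t$. It never exceeds the smallest lag of the parents, and it equals that lag when no test is made.

From time $t_1=t_0+D\tau$ on, every unit descends from the reset, so $n\le t-t_0$. Hence no test occurs for $t_1\le t<t_0+L+\tau$. Let $e_*$ be the smallest lag during $t_1-\tau\le t<t_1$. It satisfies $-t_1<e_*\le-t_0$.

Each unit at each of these $\tau$ times is an ancestor of all units at all times $t\ge t_2=t_1+(D+1)\tau$, along a path whose later points lie at times $\ge t_1$. Such a path uses one self-feedback step, at most $D$ further delayed steps, and steps of length one. So from $t_2$ until the next test, all clocks equal $t+e_*$. At $t_2$ they are at most $(2D+1)\tau<L_0$. All units therefore guess simultaneously.

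A position that carries a $Q$-coloring is never blanked before clock $L$. Any other position is blanked by some unit at clock $L_0+\tau$. A position cannot fit if it is blank at an input, so this blank reaches all units by clock $L_0+(D+1)\tau<L$.

Unless the guess has failed, all units thus retain the same first position at clock $L$, and the network locks. This happens before time $t_1+L+\tau<4L$. ∎

## VI. From rules to a chaotic map

**Wells.** The rules depend only on the *signal* $(s,\omega)$. Here $s$ is the unit's previous state, and $\omega(s')$ is the total weight of the inputs in state $s'$. There are finitely many signals. Assign a level $Y_s\in(-\frac12,\frac12)$ to each state, and put

$$X_{s,\omega}=(1-\varepsilon)Y_s+\varepsilon\sum_{s'}\omega(s')Y_{s'}.$$

Different signals give different linear forms in the levels. Otherwise we would have $(1-\varepsilon)/\varepsilon=\omega'(s)-\omega(s)$ for two signals, which genericity excludes. We can therefore choose the levels and a radius $r\le1/4$ such that the *wells* $[X_{s,\omega}-r,\,X_{s,\omega}+r]$ are disjoint.

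An output in $[Y_s-r,Y_s+r]$ *represents* the state $s$. If all parents of a unit represent states, Eq. (1) places the unit in the well of its signal.

**The map.** We use parameters $\beta>1$, $0<\eta\le1/4$, a large $\Lambda$, and a small $\vartheta\le1/(4\Lambda)$.

- On a well whose signal calls for neither a guess nor a passed test, put $f(X+z)=Y_{s'}+\eta z$, where $s'$ is the new state.
- On the well of a passed test, put $f(X+z)=Y_{s'}+\varphi(z)$. Here $\varphi:[-r,r]\to[-r/2,r/2]$ is a continuous zigzag with slopes $\pm\beta$ and at most $2\beta+2$ pieces.
- Fill each guessing well with finitely many disjoint closed intervals, called *teeth*. Each tooth is mapped linearly onto $[Y_{s'}-r,Y_{s'}+r]$ for one of the $K^M$ possible new states. Each of these states receives the same total length.
- Fill the gaps between the wells with teeth for the state with clock 0 and blank word. Two of these teeth contain the end points $\pm1$.

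All teeth are short enough to have slope at least $\Lambda$. The linear pieces defined so far are called *regular*. We choose the teeth so that the remaining open intervals, the *spikes*, have total length at most $\vartheta$.

On each spike, $f$ runs linearly to $-1$, then to $+1$, and then to the value required by continuity. Each of these three pieces has a range of length at least $1/4$, and hence slope at least $\Lambda$ in modulus. As long as no spike is hit, the network obeys the rules of Sec. V.

**The isolated unit.** The interval representing $s$ is the well of the signal in which all parents have state $s$. Under iteration of $f$, the clock therefore advances by one per step. Every test fails, since $L+\tau-1\ne L$. Within $L+\tau$ steps the trajectory reaches a guessing well. Consequently, among any $L+\tau+2$ consecutive points, one lies on a piece with slope at least $\Lambda$ in modulus. All other slopes have modulus at least $\eta$.

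An interval that contains no middle piece of a spike meets at most $2\beta+6$ linear pieces. We keep the longest part lying in a single piece, map it forward, and repeat. Choose $\Lambda$ such that

$$\Lambda\,[\eta/(2\beta+6)]^{L+\tau+2}>1. \tag{8}$$

Then the length grows exponentially until the interval contains the middle piece of a spike, whose image is $[-1,1]$. Equation (8) also makes every Lyapunov exponent positive. This proves part 1.

**The locked network.** After locking, the well of a unit depends only on its color and on the clock. Different colors occupy different wells. The deviations $z_t$ from the centers obey

$$z_t=(1-\varepsilon)h_{t-1}(z_{t-1})+\varepsilon\,Gh_{t-\tau}(z_{t-\tau}), \tag{9}$$

where $h_t=\varphi$ at test times, once per delay time, and $h_t(z)=\eta z$ otherwise. The deviations stay within $[-r/2,r/2]$, in the interior of the wells.

Let $\pi$ be the stationary distribution of $G$, and define the spread $V$ by

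$$V(z)^2=\tfrac12\sum_{i,j}\pi_i\pi_j(z_i-z_j)^2.$$

Jensen's inequality gives $V(Gz)\le V(z)$. Equality requires $z$ to be constant on the inputs of each unit. Since these include the unit itself, $z$ is then constant on the network. By compactness, $V(Gz)\le\rho V(z)$ for some $\rho<1$. We choose $\beta$, and then $\eta$, such that

$$\beta(\varepsilon\rho+\sqrt\eta)<1<\beta(\varepsilon-\eta). \tag{10}$$

Put $U_t=\beta V(z_t)$ at test times and $U_t=\sqrt\eta\,V(z_t)$ otherwise. Then $V(h_t(z_t))$ is at most $U_t$ in the first case and at most $\sqrt\eta\,U_t$ in the second. If $t$ is a test time, so is $t-\tau$, but $t-1$ is not. Equation (9) therefore gives

$$U_t\le\max\{\beta(\varepsilon\rho+\sqrt\eta),\ \sqrt\eta\}\ \max(U_{t-1},U_{t-\tau}).$$

The spread decays exponentially. Thus the locked histories in which all units have the same deviation $z_t\in[-r/2,r/2]$ form an asymptotically stable set with the required pattern.

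On this set, consider a perturbation $\zeta_t$ common to all units, and put $p_t=|h_t'\zeta_t|$. At test times, $p_t\ge\beta(\varepsilon p_{t-\tau}-p_{t-1})$. At other times, $p_t\le\eta\max(p_{t-1},p_{t-\tau})$.

Start at a test time $s$ with $p_s$ at least as large as the preceding $\tau-1$ values. The next $\tau-1$ values are then at most $\eta p_s$, so $p_{s+\tau}\ge\beta(\varepsilon-\eta)p_s$. The starting condition holds again at $s+\tau$. Hence the largest exponent is at least $\tau^{-1}\ln[\beta(\varepsilon-\eta)]>0$. This proves part 2.

## VII. Locking with probability one

It remains to show that almost every history locks. The guesses are made by a deterministic map, so we cannot assume that they are independent. We estimate volumes directly.

Give each linear piece of $f$ the *mass* $1/|f'|$, which is its length divided by the length of its range. The construction gives four bounds.

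- The regular pieces in one well have total mass at most $1/\eta$.
- In a guessing well, the teeth of one word have total mass at most $K^{-M}$.
- All regular pieces together have mass at most $B=(\text{number of signals})/\eta+1/r$, which is independent of $\Lambda$ and $\vartheta$.
- All spike pieces together have mass at most $4\vartheta$.

An *itinerary* of length $n$ specifies the piece containing each $x_{i,t}$ for $-\tau\le t<n$. Let $\mu_t$ be the product of the $N$ masses at time $t$.

For a fixed itinerary, the map from the initial history to the final one is affine. Since $\tau\ge2$, the step that produces $x_t$ has a Jacobian determinant of modulus $|\det\varepsilon G|/\mu_{t-\tau}\neq0$. The image lies in $[-1,1]^{N\tau}$. The histories with this itinerary therefore have volume at most

$$C\,|\det\varepsilon G|^{-n}\prod_{t=0}^{n-1}\mu_t, \tag{11}$$

where $C$ depends on neither $n$ nor the itinerary.

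Call a time *irregular* if some unit lies in a spike. Call it *failed* if a failed guess occurs at that time and none of $t$, $t-1$, $t-\tau$ is irregular. By the Lemma, a trajectory that never locks has an irregular or failed time in every block of $4L$ steps.

Define $\Theta>1$ by

$$\Theta^{1/(4L)}=2(\eta^{-N}+2)/|\det\varepsilon G|.$$

We modify $\mu_t$ to $\tilde\mu_t$ as follows. Multiply it by $\Theta$ if $t$ is failed, and by $\Theta B^{2N}$ if $t$ is irregular. In addition, divide it by $B^N$ if $t-1$ or $t-\tau$ is irregular. Each irregular time causes at most two such divisions. For the itinerary of a trajectory that never locks, we thus have

$$\prod_{t=0}^{n-1}\mu_t\le B^{2N\tau}\,\Theta^{1-n/(4L)}\prod_{t=0}^{n-1}\tilde\mu_t. \tag{12}$$

Now fix the itinerary before time $t$, and sum $\tilde\mu_t$ over its possible continuations.

Consider first the continuations without a spike. If $t-1$ or $t-\tau$ is irregular, they contribute at most $B^NB^{-N}=1$. Otherwise the well of each unit is already determined, and they contribute at most

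$$\eta^{-N}+\Theta(1-K^{-N})^M.$$

The second term accounts for failed guesses. At each of the $M$ positions, at least one of the $K^N$ assignments of colors is a $Q$-coloring.

The continuations with a spike contribute at most

$$4N\vartheta\,\Theta B^{2N}(B+4\vartheta)^{N-1}. \tag{13}$$

The constants can now be fixed in order. The numbers $\beta$, $\eta$, $L$ and $\Theta$ do not depend on $M$. Choose $M$ such that $\Theta(1-K^{-N})^M\le1$. Then choose the levels and $r$, which fixes $B$. Choose $\Lambda$ according to Eq. (8). Finally, choose $\vartheta\le1/(4\Lambda)$ so small that expression (13) is at most one.

Each sum over continuations is now at most $\eta^{-N}+2$. By Eqs. (11) and (12), the histories that never lock have volume at most

$$C'\left[\frac{\eta^{-N}+2}{|\det\varepsilon G|\ \Theta^{1/(4L)}}\right]^n=C'\,2^{-n}$$

for every $n$. They form a null set. By Sec. VI, all other histories converge exponentially to one of the sets of part 2. This proves part 3 and completes the proof of Theorem 2. ∎

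## VIII. Summary

Finite lattices of identical chaotic units with delayed couplings can break their symmetry spontaneously.

For tent maps this happens in the ring of four, just beyond the synchronization boundary of the Bernoulli system. The pattern attracts an open set of histories for arbitrarily long odd delays. In part of the parameter region it is provably chaotic while both symmetric patterns are unstable. The strip we prove is narrow, and its constants have not been optimized.

For general networks with generic couplings, balance is the only restriction on stable patterns. Any balanced coloring is selected, up to colorings with the same quotient matrix, by almost every initial state of a suitable chaotic map. On rings, square lattices and hypercubes, the symmetric patterns can thus be left with a basin of zero volume.

The map in Theorem 2 is constructed for the given network, couplings and delay, and it has many branches. Its clusters carry a common chaotic signal on top of different periodic ones. We have not shown that selection with probability one occurs for the tent map or for laser equations, nor that a single map can achieve it for all delays.
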